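\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Stable products of equivalence relations]{A direct proof that a stable product of equivalence relations has a stable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marrakchi proved that a product of two non-stable ergodic type $\II_1$ equivalence relations is never stable. We deduce this theorem directly from the Jones--Schmidt criterion, with no maximality argument and no spectral gap inequality. The idea is to permute cyclically the fibers of a slice of an almost central transformation. Independently, we give a short proof of Marrakchi's local characterization of stability.
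\end{abstract}

\maketitle

\section{Introduction}
Let $\cR_0$ denote the hyperfinite ergodic equivalence relation of type $\II_1$. Following Jones and Schmidt \cite{JS87}, one calls an ergodic type $\II_1$ equivalence relation $\cR$ \emph{stable} when it is isomorphic to $\cR \times \cR_0$. They showed that this happens exactly when some asymptotically central sequence of the full group moves some asymptotically invariant sequence of sets (see Theorem \ref{JS} below). Marrakchi \cite{Ma18} refined their criterion into the following local one.

\begin{letterthm}[Marrakchi] \label{local}
For an ergodic type $\II_1$ equivalence relation $\cR$, stability is equivalent to the following property: given $\varepsilon>0$ and a finite set $K \subset [[\cR]]$, some $v \in [[\cR]]$ satisfies $v^2=0$ and $\|vu-uv\|_2<\varepsilon\|v\|_2$ for all $u \in K$.
\end{letterthm}

From it, he derived the main theorem of \cite{Ma18}.

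\begin{letterthm}[Marrakchi] \label{main}
The product $\cR \times \cS$ of two ergodic type $\II_1$ equivalence relations is stable if and only if at least one of $\cR$ and $\cS$ is stable.
\end{letterthm}

The purpose of this note is to give a short proof of Theorem \ref{main} which bypasses Theorem \ref{local}. It occupies Sections \ref{sec_noninj} and \ref{sec_main}. Apart from basic facts on full groups, it uses only the Jones--Schmidt criterion, on which the original proof also rests. For completeness, the independent Section \ref{sec_local} gives a shorter proof of Theorem \ref{local} as well.

Let us compare the two proofs of Theorem \ref{main}. Take an almost central transformation $T(x,y)=(x',y')$ in $[\cR\times\cS]$ and freeze $y$. For most $y$, the slice $f \colon x \mapsto x'$ almost commutes with $[\cR]$. But the Jones--Schmidt criterion does not apply to it, because it may be far from injective. It is injective on each set where $y'$ is constant, and these sets may all be tiny. For instance, the slices of the flip $(x,y)\mapsto(y,x)$ of a large finite square are constant maps. In \cite{Ma18}, the tiny injective pieces are controlled one at a time by an inequality of spectral gap type, equivalent to Theorem \ref{local}. Proving it requires a passage to corners and a maximality argument in the style of \cite{Co76}, during which the test elements are perturbed. Spaas \cite{Sp21} later followed a similar route, through a local characterization of the Schmidt property, to study central sequences in $[\cR\times\cR_0]$.

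We do not cut $f$ into pieces. The points of a fiber of $f$ carry distinct labels $y'$, taken from the countable class of $y$. Enumerate this class, and send each point to the next one in its fiber, cyclically. The result is an almost central element of $[\cR]$ which changes the almost invariant label of every point that it moves. If $\cR$ is not stable, it must therefore be close to the identity. So $f$ is close to a bijection, and the criterion applies after all.

We keep from \cite[Lemma 3.1]{Ma18} the idea of slicing and of comparing $(x,y)$ with $(x',y')$ through the point $(x',y)$. The estimate for the cyclic permutation is a relative of the classical fact that an induced transformation depends continuously on the inducing set \cite{Ke70}. We also use the standard coin-tossing argument for finding a large cut in a graph.

The analog of Theorem \ref{main} for McDuff factors, conjectured in \cite{Ma18}, is not treated here. A proof was announced in the preliminary preprint \cite{Wa26}, which we do not use.\footnote{That argument relies on \cite[Lemma 3.5]{Wa26}, which as stated fails for $x_n=1\otimes u_n$ when the unitaries $u_n$ tend weakly to $0$.}

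\subsection*{Notations}
Let $\cR$ be an ergodic type $\II_1$ equivalence relation on a standard probability space $(X,\mu)$. All maps are Borel, and $\mu(f\neq g)$ stands for $\mu(\{x \mid f(x)\neq g(x)\})$. We write $[x]_\cR$ for the class of $x$, $[\cR]$ for the full group and $[[\cR]]$ for the full pseudo-group. Elements of $[\cR]$ are represented by Borel bijections preserving every class. The metric $\mu(s\neq t)$ on $[\cR]$ is bi-invariant and separable. By ergodicity, any set is carried onto any other set of the same measure by some element of $[\cR]$. In particular, every element of $[[\cR]]$ extends, modulo null sets, to an element of $[\cR]$.

\tableofcontents

\section{A non-injective version of the Jones--Schmidt criterion} \label{sec_noninj}

Throughout this section, $\cR$ is an ergodic type $\II_1$ equivalence relation on $(X,\mu)$. A sequence $(t_n)$ in $[\cR]$ is \emph{asymptotically central} if
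$$\forall u\in[\cR], \quad \mu(t_nu\neq ut_n)\to0,$$
and a sequence of functions $a_n\colon X\to\{0,1\}$ is \emph{asymptotically invariant} if
$$\forall u\in[\cR], \quad \mu(a_n\circ u\neq a_n)\to0.$$
In both cases it suffices to let $u$ range over a dense subset of $[\cR]$. We recall the criterion in its original form (see also \cite[Section 2.1]{Ki15}), writing sets as indicator functions.

\begin{thm}[{\cite[Theorem 3.4]{JS87}}] \label{JS}
The relation $\cR$ is not stable if and only if
$$\mu(a_n\circ t_n\neq a_n)\to0$$
for every asymptotically central sequence $(t_n)$ in $[\cR]$ and every asymptotically invariant sequence $a_n\colon X\to\{0,1\}$.
\end{thm}

The definition of asymptotic centrality in \cite{JS87} also asks that $\mu(t_nB\triangle B)\to0$ for every $B\subset X$. This is known to be automatic \cite[Lemma 2.3]{Ki17}: the set $B$ is the support of some involution $u\in[\cR]$, and then $t_nB$ is the support of $t_nut_n^{-1}$.

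By a \emph{labelled map} we mean a pair of maps $f\colon X\to X$ and $c\colon X\to\N$ such that $f(x)\in[x]_\cR$ for all $x$ and $x\mapsto(f(x),c(x))$ is injective. For $u\in[\cR]$, we put
$$\partial_u(f,c)=\mu(fu\neq uf \ \text{ or } \ c\circ u\neq c).$$

\begin{lem} \label{cycle}
For every labelled map $(f,c)$, there is $t\in[\cR]$ whose orbits are, almost everywhere, the fibers of $f$, and such that
$$\forall u\in[\cR], \quad \mu(tu\neq ut)\leq3\,\partial_u(f,c).$$
\end{lem}
\begin{proof}
Since $\cR$ preserves $\mu$, we have $\int_X|f^{-1}(x)|\,\rd\mu(x)=1$. After discarding an invariant null set, all fibers of $f$ are thus finite. List each fiber as $x_1,\dots,x_k$ with $c(x_1)<\dots<c(x_k)$, and let $t$ act on it as the cycle $x_1\mapsto x_2\mapsto\dots\mapsto x_k\mapsto x_1$. This defines $t\in[\cR]$.

Fix $u\in[\cR]$ and let $G$ be the set where $fu=uf$ and $c\circ u=c$. For $x$ outside a set of measure at most $3\,\partial_u(f,c)$, the three points
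$$x,\qquad x'=tx,\qquad x''=u^{-1}tux$$
lie in $G$. It is enough to show that $x'=x''$ in this case.

Let $F$ and $F'$ be the fibers containing $x$ and $ux$. For $z\in G$, we have $c(uz)=c(z)$, and $z\in F$ if and only if $uz\in F'$. Hence $x'$ and $x''$ both lie in $F$, and their labels both lie in $c(F)\cap c(F')$. Put $m=c(x)=c(ux)$ and order $\N$ as
$$m+1,\ m+2,\ \dots,\ 0,\ 1,\ \dots,\ m.$$
By the definition of $t$, the first element of $c(F)$ in this order is $c(x')$, and the first element of $c(F')$ is $c(tux)=c(x'')$. Therefore $c(x')=c(x'')$. As $c$ is injective on $F$, we get $x'=x''$.
\end{proof}

\begin{prop} \label{noninj}
Assume that $\cR$ is not stable. Let $(f_n,c_n)$ be labelled maps such that $\partial_u(f_n,c_n)\to0$ for all $u$ in a dense subset of $[\cR]$. Then
$$\mu(a_n\circ f_n\neq a_n)\to0$$
for every asymptotically invariant sequence $a_n\colon X\to\{0,1\}$.
\end{prop}
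\begin{proof}
Lemma \ref{cycle} turns $(f_n,c_n)$ into an asymptotically central sequence $(t_n)$. Let $Z_n=\{x\mid t_nx\neq x\}$. Then $c_n\circ t_n\neq c_n$ on $Z_n$, while $f_n$ is injective outside $Z_n$.

Choose $\theta\colon\N\to\{0,1\}$ by independent tosses of a fair coin. The expected value of $\mu(\theta\circ c_n\circ t_n\neq\theta\circ c_n)$ is $\frac12\mu(Z_n)$. So for some $\theta_n$, the function $b_n=\theta_n\circ c_n$ satisfies
$$\mu(b_n\circ t_n\neq b_n)\geq\tfrac12\mu(Z_n).$$
The sequence $(b_n)$ is asymptotically invariant, because $\mu(b_n\circ u\neq b_n)\leq\partial_u(f_n,c_n)$. By Theorem \ref{JS}, it follows that $\mu(Z_n)\to0$.

Now extend the restriction of $f_n$ to $X\setminus Z_n$ to an element $s_n\in[\cR]$. We have
$$\mu(s_nu\neq us_n)\leq\partial_u(f_n,c_n)+2\mu(Z_n),$$
so $(s_n)$ is asymptotically central. Using Theorem \ref{JS} again, we obtain
\[\mu(a_n\circ f_n\neq a_n)\leq\mu(a_n\circ s_n\neq a_n)+\mu(Z_n)\to0. \qedhere\]
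\end{proof}

\section{Proof of Theorem \ref{main}} \label{sec_main}

We now apply Proposition \ref{noninj} to slices, once in each coordinate.

\begin{proof}[Proof of Theorem \ref{main}]
If one factor absorbs $\cR_0$, then so does the product. Conversely, assume that neither $\cR$ on $(X,\mu)$ nor $\cS$ on $(Y,\nu)$ is stable, and put $\lambda=\mu\otimes\nu$. Let $(T_n)$ be asymptotically central in $[\cR\times\cS]$ and let $a_n\colon X\times Y\to\{0,1\}$ be asymptotically invariant. By Theorem \ref{JS}, we have to show that $\lambda(a_n\circ T_n\neq a_n)\to0$.

Write $T_n(x,y)=(x_n,y_n)$, so that $x_n$ and $y_n$ are functions of $(x,y)$. We claim that
\begin{equation} \label{horizontal}
\lambda\big(a_n(x,y)\neq a_n(x_n,y)\big)\to0.
\end{equation}
It suffices to show that every subsequence has a further subsequence along which this holds. Fix a countable dense set $D\subset[\cR]$. For $u\in D$ and $y\in Y$, let
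$$e_{n,u}(y)=\mu\big(\{x\mid T_n(ux,y)\neq(ux_n,y_n)\ \text{ or }\ a_n(ux,y)\neq a_n(x,y)\}\big).$$
Testing $(T_n)$ and $(a_n)$ against $u\times\id$ shows that $\int_Ye_{n,u}\,\rd\nu\to0$. After a diagonal extraction, we may thus assume that for almost every $y$, we have $e_{n,u}(y)\to0$ for all $u\in D$.

Fix such a $y$, identify the countable set $[y]_\cS$ with a subset of $\N$, and define
$$f_n(x)=x_n,\qquad c_n(x)=y_n.$$
Since $T_n$ is injective, $(f_n,c_n)$ is a labelled map. Moreover, $\partial_u(f_n,c_n)\leq e_{n,u}(y)\to0$ for all $u\in D$, and the sequence $a_n(\cdot,y)$ is asymptotically invariant for $\cR$. Proposition \ref{noninj} gives
$$\mu\big(\{x\mid a_n(x,y)\neq a_n(x_n,y)\}\big)\to0.$$
This quantity does not involve the enumeration of $[y]_\cS$. Integrating it over $y$, we get \eqref{horizontal} by dominated convergence.

Since $\cS$ is not stable either, the claim also holds with the two factors exchanged. We apply it in this form to the asymptotically central sequence $(T_n^{-1})$. As $T_n^{-1}$ preserves $\lambda$ and sends $(x_n,y_n)$ to $(x,y)$, the conclusion reads
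\begin{equation} \label{vertical}
\lambda\big(a_n(x_n,y_n)\neq a_n(x_n,y)\big)\to0.
\end{equation}
Together, \eqref{horizontal} and \eqref{vertical} give $\lambda(a_n\circ T_n\neq a_n)\to0$.
\end{proof}

\section{Another approach to Theorem \ref{local}} \label{sec_local}

This section plays no role in the proof of Theorem \ref{main}. As in \cite{Co76} and \cite{Ma18}, we use a maximality argument. The simplification is that we only try to cover half of the space, which is enough for Theorem \ref{JS}. Then there is no need to transfer the hypothesis to corners or to perturb the test elements. We view $[[\cR]]$ as a set of partial isometries in the von Neumann algebra $\rL(\cR)$. It contains the projections of $\rL^\infty(X)$, and $\|v-w\|_2^2$ is the measure of the symmetric difference of the graphs of $v$ and $w$.

\begin{proof}[Proof of Theorem \ref{local}]
Realize $\cR_0$ as the tail relation on $\{0,1\}^{\N}$. The elements of $[[\cR\times\cR_0]]$ which change the $n$th digit from $0$ to $1$ have square zero, have constant $2$-norm and form a central sequence. So stable relations have the stated property.

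Conversely, the property provides a net of non-zero elements $w_i\in[[\cR]]$ with $w_i^2=0$ such that the unit vectors $\xi_i=w_i/\|w_i\|_2$ satisfy $\|u\xi_i-\xi_iu\|_2\to0$ for all $u\in[[\cR]]$. We first check that
\begin{equation} \label{mean}
\|p\xi_i\|_2\to\|p\|_2\quad\text{for every projection }p\in\rL^\infty(X).
\end{equation}
Any pointwise cluster point of the functions $B\mapsto\|1_B\xi_i\|_2^2$ is an $[\cR]$-invariant finitely additive probability on the measure algebra. By ergodicity, it gives the same mass to sets of the same measure. It therefore agrees with $\mu$ on sets of rational measure, and then on all sets by monotonicity. This proves \eqref{mean}.

Fix $\varepsilon>0$ and a finite set $K\subset[\cR]$, and put $\delta(z)=\sum_{u\in K}\|uzu^*-z\|_2^2$ for $z\in\rL(\cR)$. If $v,w\in[[\cR]]$ have disjoint domains and disjoint ranges, the description of the $2$-norm by graphs gives
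$$\delta(v^*v)\leq\delta(v)=\delta(v^*),\qquad\delta(v+w)\leq\delta(v)+\delta(w).$$
The conditions $v^2=0$ and $\delta(v)\leq\varepsilon\|v\|_2^2$ hold for $v=0$ and pass to increasing limits in $[[\cR]]$. Let $v$ be maximal, for inclusion of graphs, among the elements satisfying them. Put $q=1-v^*v-vv^*$, so that $\delta(q)\leq2\delta(v)$.

Up to errors tending to $0$ in $2$-norm, $q\xi_iq$ equals $q\xi_i$, and $u(q\xi_iq)u^*-q\xi_iq$ equals $(uqu^*-q)\xi_i$. Applying \eqref{mean} to the projections $q$ and $|uqu^*-q|$, we get
$$\|q\xi_iq\|_2\to\|q\|_2,\qquad\delta(q\xi_iq)\to\delta(q).$$
If we had $\delta(q)<\varepsilon\|q\|_2^2$, then for large $i$ the restriction $w=qw_iq$ of $w_i$ would satisfy $\delta(w)<\varepsilon\|w\|_2^2$, and $v+w$ would contradict maximality. Hence
$$\varepsilon(1-2\|v\|_2^2)=\varepsilon\|q\|_2^2\leq\delta(q)\leq2\varepsilon\|v\|_2^2,$$
that is, $\|v\|_2^2\geq\frac14$. The involution $t=v+v^*+q\in[\cR]$ and the indicator function $a=v^*v$ now satisfy
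$$\delta(t)\leq4\varepsilon,\qquad\delta(a)\leq\varepsilon,\qquad\mu(a\circ t\neq a)=2\|v\|_2^2\geq\tfrac12.$$
Letting $\varepsilon$ tend to $0$ and $K$ increase to a dense subset of $[\cR]$, we conclude from Theorem \ref{JS} that $\cR$ is stable.
\end{proof}

\begin{thebibliography}{Wa26}

\bibitem[Co76]{Co76} {\sc A. Connes}, {\it Classification of injective factors. Cases ${\rm II_1}$, ${\rm II_\infty}$, ${\rm III_\lambda}$, $\lambda\neq1$.} Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[JS87]{JS87} {\sc V.F.R. Jones, K. Schmidt}, {\it Asymptotically invariant sequences and approximate finiteness.} Amer. J. Math. {\bf 109} (1987), 91--114.

\bibitem[Ke70]{Ke70} {\sc M. Keane}, {\it Contractibility of the automorphism group of a nonatomic measure space.} Proc. Amer. Math. Soc. {\bf 26} (1970), 420--422.

\bibitem[Ki15]{Ki15} {\sc Y. Kida}, {\it Stability in orbit equivalence for Baumslag--Solitar groups and Vaes groups.} Groups Geom. Dyn. {\bf 9} (2015), 203--235. {\tt arXiv:1205.5123}

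\bibitem[Ki17]{Ki17} {\sc Y. Kida}, {\it Stable actions and central extensions.} Math. Ann. {\bf 369} (2017), 705--722. {\tt arXiv:1604.04756}

\bibitem[Ma18]{Ma18} {\sc A. Marrakchi}, {\it Stability of products of equivalence relations.} Compos. Math. {\bf 154} (2018), 2005--2019. Numbering as in {\tt arXiv:1709.00357}

\bibitem[Sp21]{Sp21} {\sc P. Spaas}, {\it Stable decompositions and rigidity for products of countable equivalence relations.} {\tt arXiv:2102.13216}

\bibitem[Wa26]{Wa26} {\sc Y. Wang}, {\it McDuff property and tensor product of type $\II_1$ factors.} {\tt arXiv:2612.21323}

\end{thebibliography}

\end{document}
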